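\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\rt{R^t(K,\mu)}
\newcommand\rti{R^{t,\infty}(K,\mu)}
\newcommand\area{\mathfrak m}
\newcommand\CT{\mathcal C}
\newcommand\F{\mathcal F}
\newcommand\B{\mathcal B}
\newcommand\db{\bar\partial}
\DeclareMathOperator{\abpe}{abpe}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
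\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Mean Rational Approximation]{A Wiener Criterion for Thomson's Decomposition in Mean Rational Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomson's theorem splits the closure of the polynomials in $L^t(\mu)$, $1\le t<\infty$, into an $L^t$ space and irreducible spaces of analytic functions. Brennan, and then Conway and Yang, gave conditions on a compact set $K$ under which the same is true of $R^t(K,\mu)$ for every $\mu$. We find the necessary and sufficient condition: $\C\setminus K$ must pass an explicit Wiener test at all points of $\partial K$ outside a set of zero analytic capacity. We prove that, for a fixed measure, the hypothesis of the main theorem of Conway and Yang is necessary. We also characterize the sets $K$ for which two weaker forms of Thomson's theorem hold.
\end{abstract}
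\maketitle

\section{\textbf{Introduction}}

Throughout, $K\subset\C$ is compact and $1\le t<\infty$. We write $M_0(E)$ for the complex Borel measures whose support is a compact subset of $E$, and $M_0^+(E)$ for the positive ones. Area measure is $\area$, and $\D(\lambda,\delta)$ is the open disc with center $\lambda$ and radius $\delta$. The rational functions with no poles on $K$ form the algebra $\Rat(K)$. Its uniform closure is $R(K)$, and its closure in $L^t(\mu)$, for $\mu\in M_0^+(K)$, is $\rt$. Put
\[
\rti=\rt\cap L^\infty(\mu).
\]

A point of $\Int(K)$ is an \emph{analytic bounded point evaluation} if there is $M$ such that $|r(z)|\le M\|r\|_{L^t(\mu)}$ for all $r\in\Rat(K)$ and all $z$ near the point. These points form an open set $\abpe(\rt)$. Restriction to this set extends by continuity to the \emph{evaluation map} $\rho$, which sends each element of $\rt$ to an analytic function. The space is \emph{irreducible} if $0$ and $1$ are its only idempotents.

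\begin{definition}
A \emph{Thomson decomposition} is an identity
\[
\rt=L^t(\mu|_{\Delta_0})\oplus\bigoplus_{i\ge1}R^t(\overline{U_i},\mu|_{\Delta_i}),
\]
where $\{\Delta_i\}$ is a finite or countable Borel partition of $\spt(\mu)$ and, for $i\ge1$, $U_i$ is a bounded connected open set, $\Delta_i\subset\overline{U_i}$, the $i$th summand is irreducible, and its set of analytic bounded point evaluations is $U_i$. The decomposition is \emph{complete} if each pair $(U,\Delta)=(U_i,\Delta_i)$ satisfies:
\begin{equation}\label{iso}
\begin{gathered}
\rho\text{ is an isometric isomorphism and a weak-star}\\
\text{homeomorphism of }R^{t,\infty}(\overline U,\mu|_\Delta)\text{ onto }H^\infty(U).
\end{gathered}
\end{equation}
A component $U$ of $\abpe(\rt)$ \emph{splits off} if there is a Borel set $\Delta\subset\overline U$ such that $\rt=R^t(\overline U,\mu|_\Delta)\oplus R^t(K,\mu|_{\C\setminus\Delta})$, $\abpe(R^t(\overline U,\mu|_\Delta))=U$, and \eqref{iso} holds.
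\end{definition}

Thomson \cite{thomson} proved that a complete decomposition always exists when $K$ is a disc. Following work of Conway and Elias \cite{ce93}, Brennan \cite{b08} proved this when the components of $\C\setminus K$ have diameters bounded away from zero. The later results involve analytic capacity. For compact $E$, $\gamma(E)$ is the supremum of $|f'(\infty)|$ over the \emph{admissible} functions for $E$, those analytic off $E$ with $|f|\le1$ and $f(\infty)=0$. For other sets $\gamma$ is the supremum over compact subsets, and ``$\gamma$-a.a.'' means outside a set of zero capacity. Conway and Yang \cite{cy} considered
\[
\partial_1K=\Big\{\lambda\in\partial K:\ \limsup_{\delta\to0}\frac{\gamma(\D(\lambda,\delta)\setminus K)}{\delta}>0\Big\}.
\]
They also attached to $\rt$ a set $\F$, the \emph{non-removable boundary} (see section 5), and showed that $\partial_1K\subset\F$, $\gamma$-a.a. Their Theorems A and B read as follows in our terminology.

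\begin{theorem}[Conway and Yang 2022]\label{CY}
(a) If $\partial U\cap\partial K\subset\F$, $\gamma$-a.a., for every component $U$ of $\abpe(\rt)$, then all components split off.

(b) If $\gamma(\partial K\setminus\partial_1K)=0$, then $\rt$ has a complete Thomson decomposition for every $\mu\in M_0^+(K)$.
\end{theorem}

Some hypothesis is needed, as a string of beads shows \cite{cy22}. For arbitrary $K$, the algebra of bounded functions in a pure space $\rt$ is described in \cite{cy19} and \cite{y23} by means of a Borel set which depends on $\mu$ and need not be open. That description does not identify the sets $K$ for which Thomson's theorem holds in its original form. Qiu \cite{qiu} studied a question of this kind for the closure of $A(K)$ in $L^t(\mu)$, when $\Int(K)$ has finitely connected components.

We answer the question for $\rt$ and all $K$. The answer involves the size of $\C\setminus K$ near a point and also how far it is from lying along a line. For $Z\subset\C$ let
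\begin{align*}
\theta_Z(x,\delta)&=\frac{\gamma(Z\cap\D(x,\delta))}{\delta},\\
\omega_Z(x,\delta)&=\inf_L\frac1\delta\int_0^1\gamma\big(\{z\in Z\cap\D(x,\delta):\dist(z,L)^2>s|z-x|^2\}\big)\,ds,
\end{align*}
where $L$ runs over the lines through $x$. We call $Z$ \emph{thick} at $x$ if
\begin{equation}\label{wiener}
\limsup_{\delta\to0}\theta_Z(x,\delta)>0\qquad\text{or}\qquad\int_0^1\theta_Z(x,\delta)\,\omega_Z(x,\delta)\,\frac{d\delta}{\delta}=\infty,
\end{equation}
and \emph{thin} at $x$ otherwise. Define
\[
\partial_*K=\{\lambda\in\partial K:\ \C\setminus K\text{ is thick at }\lambda\}\supset\partial_1K.
\]
Our first two theorems are the exact forms of the two parts of Theorem \ref{CY}.

\begin{TheoremA}
(1) Let $\mu\in M_0^+(K)$. A component $U$ of $\abpe(\rt)$ splits off if and only if $\partial U\cap\partial K\subset\F$, $\gamma$-a.a.

(2) A Borel set $X\subset\partial K$ satisfies $X\subset\F$, $\gamma$-a.a., for every $\mu\in M_0^+(K)$ if and only if $\gamma(X\setminus\partial_*K)=0$.

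(3) All components of $\abpe(\rt)$ split off for every $\mu\in M_0^+(K)$ if and only if $\gamma(\partial O\setminus\partial_*K)=0$ for every component $O$ of $\Int(K)$.
\end{TheoremA}

\begin{TheoremB}
The following are equivalent.

(i) $\rt$ has a complete Thomson decomposition for every $\mu\in M_0^+(K)$.

(ii) $\gamma(\partial K\setminus\partial_*K)=0$.

(iii) $\gamma(V\setminus\Int(K))=\gamma(V\setminus K)$ for every bounded open set $V$.
\end{TheoremB}

Conditions like (iii) go back to the work of Gamelin and Garnett on bounded pointwise approximation \cite{gg}. One may ask for less than a complete decomposition, and there are again exact answers.

\begin{TheoremC}
(1) The implication
\[
\rt\ne L^t(\mu)\ \Longrightarrow\ \abpe(\rt)\neq\emptyset
\]
holds for every $\mu\in M_0^+(K)$ if and only if $R(\partial K)=C(\partial K)$.

(2) $\rt$ has a Thomson decomposition for every $\mu\in M_0^+(K)$ if and only if there is $c>0$ such that
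\begin{equation}\label{cont}
\gamma(\Gamma\setminus\partial K)+\gamma(\D(\lambda,4d)\setminus K)\ge cd
\end{equation}
whenever $\Gamma$ is a continuum of diameter $d>0$ and $\lambda\in\Gamma$.
\end{TheoremC}

None of the conditions on $K$ depends on $t$. Examples show that each of the implications
\[
\gamma(\partial K\setminus\partial_1K)=0\ \Rightarrow\ \gamma(\partial K\setminus\partial_*K)=0\ \Rightarrow\ \eqref{cont}\ \Rightarrow\ R(\partial K)=C(\partial K)
\]
is strict. In particular, Theorem B applies to sets that Theorem \ref{CY}(b) does not cover. The sufficiency in Theorem A(1) is essentially Theorem \ref{CY}(a), of which we give a new proof. The sufficiency in Theorem C(1) is essentially a local form of Thomson's theorem.

Section 2 collects facts about analytic capacity. In section 3 we prove that thickness at $\gamma$-a.a. points of a set is equivalent to a comparison of capacities. Section 4 contains the main estimate, Lemma \ref{main}, a dual substitute for the Vitushkin--Paramonov scheme used in \cite[Section 6]{cy}. Section 5 applies it to $\rt$. The theorems are proved in section 6, and the examples are in section 7.

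\section{\textbf{Preliminaries}}

The letter $C$ denotes absolute constants, and $kD$ is the concentric dilate of a disc $D$. For $\nu\in M_0(\C)$ put
\[
\CT_\epsilon\nu(z)=\int_{|w-z|>\epsilon}\frac{d\nu(w)}{w-z},\quad \CT_*\nu=\sup_{\epsilon>0}|\CT_\epsilon\nu|,\quad M\nu(z)=\sup_{\delta>0}\frac{|\nu|(\D(z,\delta))}{\delta}.
\]
The Cauchy transform is $\CT\nu=\lim_{\epsilon\to0}\CT_\epsilon\nu$, wherever the limit exists. It satisfies
\begin{equation}\label{dbar}
\db\CT\nu=-\pi\nu,\qquad \int_{\D(a,\delta)}|\CT\nu|\,d\area\le2\pi\delta\|\nu\|.
\end{equation}
By Weyl's lemma, it is the only solution of the first equation that vanishes at $\infty$. If $\CT\nu=0$ a.e. on an open set, then $\nu$ has no mass there and $\CT\nu=0$ everywhere on that set. A measure $\nu\in M_0(K)$ annihilates $\Rat(K)$ exactly when $\CT\nu=0$ off $K$.

We use the following classical facts; see \cite[Chapter VIII]{gamelin} and \cite[Chapter 1]{Tol14}. A disc of radius $\delta$ has capacity $\delta$, and a continuum of diameter $d$ has capacity at least $d/4$. Also $\area(E)\le4\pi\gamma(E)^2$ and $\gamma(E)\le\mathcal H^1(E)$. The capacity of a compact set is the infimum of the capacities of its neighborhoods. If $\Gamma$ is a continuum of diameter greater than $2\delta$ and $x\in\Gamma$, then $\Gamma\cap\overline{\D(x,\delta)}$ contains a continuum through $x$ of diameter at least $\delta$.

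For a closed set $X$, let $\B(X)$ consist of the functions in $L^\infty(\area)$ that are analytic off $X$. If $f\in\B(X)$ and the support of $\psi\in C_c^\infty(\C)$ has diameter at most $d$, then
\begin{equation}\label{vit}
\Big|\int f\,\db\psi\,d\area\Big|\le Cd\,\|\nabla\psi\|_\infty\|f\|_\infty\,\gamma(X\cap\spt\psi).
\end{equation}
Indeed, Vitushkin's localization $\psi f+\pi^{-1}\CT(f\db\psi\,\area)$ is bounded by $Cd\|\nabla\psi\|_\infty\|f\|_\infty$, is analytic off $X\cap\spt\psi$, and has derivative $-\pi^{-1}\int f\db\psi\,d\area$ at $\infty$.

For $\sigma\in M_0^+(\C)$ let $c_\sigma^2(x)=\iint R(x,y,z)^{-2}d\sigma(y)d\sigma(z)$, where $R$ is the circumradius ($R=\infty$ for degenerate triangles). Parts (1), (2) and (4) of the next theorem are in \cite[Sections 1 and 2]{Tol03}. Part (3) is \cite[Proposition 4.16]{Tol14} together with the $5r$ covering lemma, and (5) is from \cite{mel}.

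\begin{theorem}[Tolsa; Melnikov]\label{T}
(1) $\gamma(\bigcup_nE_n)\le C\sum_n\gamma(E_n)$ for Borel sets $E_n$.

(2) For compact $Y$ there is $\eta\in M_0^+(Y)$ with $\gamma(Y)\le C\|\eta\|$ and $\eta(E)\le\gamma(E)$ for all Borel sets $E$. If $\gamma(Y)>0$, some nonzero measure in $M_0^+(Y)$ has its Cauchy transform in $L^\infty(\area)$.

(3) $\gamma(\{\CT_*\nu+M\nu>a\})\le C\|\nu\|/a$ for $\nu\in M_0(\C)$ and $a>0$.

(4) $c_\sigma^2<\infty$, $\gamma$-a.a., for $\sigma\in M_0^+(\C)$.

(5) If $\eta\in M_0^+(Y)$, $M\eta\le1$, and $\int c_\eta^2\,d\eta\le\|\eta\|$, then $\|\eta\|\le C\gamma(Y)$.
\end{theorem}

The next result is \cite[Lemma B]{ars}. It passes from compact sets to Borel sets by the inner regularity of $\area$.

\begin{lemma}\label{ARS}
There is an absolute constant $\epsilon_1>0$ such that, if $E$ is a Borel set with $\gamma(E)<\epsilon_1\delta$, then
$|p(a)|\le C\delta^{-2}\int_{\D(a,\delta)\setminus E}|p|\,d\area$
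for every polynomial $p$ and $a\in\C$.
\end{lemma}

Part (a) below is a form of the classical duality for analytic capacity, due to Garabedian and Havinson.

\begin{lemma}\label{dual}
Let $G$ be a bounded open set.

(a) There is $\nu_G\in M_0(\partial G)$ with $\|\nu_G\|\le\gamma(G)$ and $\CT\nu_G=1$ on $G$.

(b) There is an absolute constant $c_0>0$ such that, if $\CT_*\nu_G(x)+M\nu_G(x)\le c_0$ and $D=\D(a,\delta)$ with $|a-x|\le30\delta$, then $\gamma(G\cap D)\le C|\nu_G|(2D)$.
\end{lemma}

\begin{proof}
(a) If $f$ is analytic off a compact subset of $G$ and $f(\infty)=0$, the maximum principle gives $|f'(\infty)|\le\gamma(G)\max_{\partial G}|f|$. Represent $f\mapsto f'(\infty)$ by a measure on $\partial G$ of norm at most $\gamma(G)$, and take $f(w)=(w-z)^{-1}$ with $z\in G$.

(b) Write $\nu=\nu_G$. For $z\in D$,
\[
|\CT(\nu|_{\C\setminus2D})(z)-\CT_{100\delta}\nu(x)|\le\frac{|\nu|(\overline{\D(x,100\delta)})}{\delta}+C\delta\int_{|w-x|>100\delta}\frac{d|\nu|(w)}{|w-x|^2},
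\]
and the right side is at most $CM\nu(x)$. If $c_0$ is small, it follows that $|\CT(\nu|_{2D})|\ge\frac12$ on $G\cap D$. Now use Theorem \ref{T}(3).
\end{proof}

\begin{lemma}\label{max}
If $Z$ is bounded, then $Z^\sharp=\{x:\theta_Z(x,\delta)>\frac1{10}\text{ for some }\delta>0\}$ is a bounded open set and $\gamma(Z^\sharp)\le C\gamma(Z)$.
\end{lemma}

\begin{proof}
The inequality $\theta_Z(x,\delta)>\frac1{10}$ forces $\dist(x,Z)<\delta<10\gamma(Z)$. It is witnessed by a compact subset of $Z\cap\D(x,\delta)$, which also serves for all points near $x$. So $Z^\sharp$ is bounded and open, and each compact $Y\subset Z^\sharp$ lies in $E^\sharp$ for some compact $E\subset Z$. Let $G\supset E$ be bounded and open. Lemma \ref{dual}(b) with $a=x$ gives $G^\sharp\subset\{\CT_*\nu_G+M\nu_G>c\}$ for an absolute $c>0$. Hence $\gamma(Y)\le C\gamma(G)$. Let $G$ shrink to $E$.
\end{proof}

\section{\textbf{Thick sets and comparison of capacities}}

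Let $b(Z)$ be the set of points at which $Z$ is thick. Since $\omega_Z\le\theta_Z\le1$, thickness at $x$ depends only on the part of $Z$ near $x$. A compact subset of one of the open sets occurring in the definitions of $\theta_Z$ and $\omega_Z$ stays in that set when $x$, $\delta$ and the direction of $L$ change slightly. By Fatou's lemma and the compactness of the set of directions, $\theta_Z$ and $\omega_Z$ are therefore lower semicontinuous in $(x,\delta)$. In particular, $b(Z)$ is a Borel set.

For a line $L$ through $x$ put $s_L(z)=\dist(z,L)/|z-x|$. For $\sigma\in M_0^+(\C)$ without atoms put
\[
A_\sigma(x,\delta)=\sigma(\D(x,\delta))\inf_L\int_{\D(x,\delta)}s_L^2\,d\sigma,\qquad W_\sigma(x)=\int_0^\infty A_\sigma(x,\delta)\frac{d\delta}{\delta^3}.
\]
The next lemma is an elementary relative of the comparison between curvature and Jones' $\beta$ numbers in \cite{at}.

\begin{lemma}\label{curv}
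$W_\sigma\le c_\sigma^2$ and $\int c_\sigma^2\,d\sigma\le96\|\sigma\|\sup_{\spt\sigma}W_\sigma$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the angle at $x$ of the triangle $xyz$, and let $I(\delta)$ be the integral of $\sin^2\alpha$ over $\D(x,\delta)^2$ with respect to $d\sigma(y)d\sigma(z)$. Taking for $L$ the line through $x$ and $z$ gives $A_\sigma(x,\delta)\le I(\delta)$. The inequality $\sin\alpha\le s_L(y)+s_L(z)$ gives $I(\delta)\le4A_\sigma(x,\delta)$. Thus
\[
J(x):=\iint\frac{\sin^2\alpha\,d\sigma(y)d\sigma(z)}{\max(|y-x|,|z-x|)^2}=2\int_0^\infty I(\delta)\frac{d\delta}{\delta^3}
\]
lies between $2W_\sigma(x)$ and $8W_\sigma(x)$. Since $R(x,y,z)^{-1}=2\sin\alpha/|y-z|$, we have $J\le c_\sigma^2$. If $yz$ is a longest side, then $R^{-2}$ is at most four times the integrand of $J$. By symmetry, $\int c_\sigma^2d\sigma\le12\int Jd\sigma$.
\end{proof}

Part (a) of the following theorem is the analogue for $\gamma$ of the Kellogg property in potential theory; compare \cite{hw}. The use of Whitney squares in (b) is modeled on the First Main Lemma of \cite{Tol03}.

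\begin{theorem}\label{kellogg}
Let $Z$ be a Borel set.

(a) $\gamma(Z\setminus b(Z))=0$.

(b) If $Z$ is bounded, then $\gamma(b(Z))\le C\gamma(Z)$.
\end{theorem}

\begin{proof}
(a) Suppose that $Y\subset Z\setminus b(Z)$ is compact and $\gamma(Y)>0$. Fix $\epsilon>0$. Then $Y$ is the union of the closed sets
\[
Y_n=\Big\{x\in Y:\ \sup_{\delta\le1/n}\theta_Y(x,\delta)\le\epsilon,\ \int_0^{1/n}\theta_Y\omega_Y\frac{d\delta}\delta\le\epsilon^2\Big\}.
\]
By semiadditivity, some $Y_n$ contains a compact set $Y'$ of positive capacity and diameter less than $1/n$. Take $\eta\in M_0^+(Y')$ from the first part of Theorem \ref{T}(2). For $x\in Y'$ we have $\eta(\D(x,\delta))\le\epsilon\min(\delta,1/n)$ for all $\delta$, so $M\eta\le2\epsilon$ everywhere. Integrating the distribution function of $s_L^2$ gives $A_\eta\le\delta^2\theta_Y\omega_Y$. We use this for $\delta\le1/n$ and use $A_\eta\le\epsilon^2/n^2$ for $\delta>1/n$, obtaining $W_\eta\le2\epsilon^2$ on $Y'$. By Lemma \ref{curv}, Theorem \ref{T}(5) applies to $\eta/(14\epsilon)$. Hence $\gamma(Y')\le C\|\eta\|\le C\epsilon\gamma(Y')$, which is false for small $\epsilon$.

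(b) By semiadditivity it suffices to estimate $\gamma(Y)$ for compact $Y\subset b(Z)\setminus Z$. Take $\eta\in M_0^+(Y)$ as before. Choose compact sets $E_n\subset Z$ with $\gamma(E_n\cap Q)\to\gamma(Z\cap Q)$ for every closed dyadic square $Q$. Choose bounded open sets $G_n\supset E_n$ with $\gamma(G_n)\le\gamma(Z)+1/n$, and put $\nu_n=\nu_{G_n}$. By Theorem \ref{T}(3),
\[
\eta(\{\CT_*\nu_n+M\nu_n>c_0\})\le C_1(\gamma(Z)+1/n)
\]
with $C_1$ absolute. We claim that $\|\eta\|\le C_1\gamma(Z)$, which will finish the proof.

If not, there are compact sets $Y_n\subset Y$ with $\liminf\eta(Y_n)>0$ and $\CT_*\nu_n+M\nu_n\le c_0$ on $Y_n$. Along a subsequence, $Y_n$ tends in the Hausdorff metric to a compact set $Y_0\subset Y$. Then $\gamma(Y_0)\ge\eta(Y_0)>0$ and $Y_0\cap Z=\emptyset$.

Let $\mathcal W$ be the family of maximal closed dyadic squares $Q$, of side $\ell_Q$, with $\dist(Q,Y_0)\ge10\ell_Q$. These squares cover $\C\setminus Y_0$. The center $a_Q$ is within $23\ell_Q$ of $Y_0$, and the discs $\D(a_Q,2\ell_Q)$ have bounded overlap. For fixed $Q$ and large $n$, Lemma \ref{dual}(b) gives $\gamma(E_n\cap Q)\le C|\nu_n|(\D(a_Q,2\ell_Q))$. Sum over finitely many squares and let $n\to\infty$. This shows that $\sum_{\mathcal W}\gamma(Z\cap Q)\le C\gamma(Z)$. Therefore
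\[
\sigma=\sum_{Q\in\mathcal W}\gamma(Z\cap Q)\frac{\area|_Q}{\area(Q)}
\]
belongs to $M_0^+(\C)$, and $\sigma(Y_0)=0$.

Let $x\in Y_0$. A square $Q\in\mathcal W$ that meets $\D(x,\delta)$ lies in $\D(x,2\delta)$. On $Q$ the function $|z-x|$ varies by a factor of at most $2$, and $\dist(z,L)$ is the modulus of an affine function. So the maximum of $s_L^2$ on $Q$ is at most $C$ times its mean. Semiadditivity gives $\delta\theta_Z(x,\delta)\le C\sigma(\D(x,2\delta))$ and
\begin{align*}
\int_0^1\gamma(Z\cap\D(x,\delta)\cap\{s_L^2>s\})\,ds&\le C\sum_{Q\cap\D(x,\delta)\ne\emptyset}\gamma(Z\cap Q)\max_Qs_L^2\\
&\le C\int_{\D(x,2\delta)}s_L^2\,d\sigma.
\end{align*}
Thus the integral in \eqref{wiener} is at most $CW_\sigma(x)$, which is finite $\gamma$-a.a. by Lemma \ref{curv} and Theorem \ref{T}(4). Since $\sigma(Y_0)=0$, we also have $\sigma(\D(x,\delta))/\delta\to0$ for $\mathcal H^1$-a.e. $x\in Y_0$ \cite[Theorem 6.9]{mat}. So $Z$ is thin at $\gamma$-a.a. points of $Y_0$. This contradicts $Y_0\subset b(Z)$ and $\gamma(Y_0)>0$.
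\end{proof}

\begin{corollary}\label{compare}
For Borel sets $X$ and $Z$, we have $\gamma(X\setminus b(Z))=0$ if and only if there is $A$ such that
\begin{equation}\label{cmp}
\gamma(X\cap V)\le A\gamma(Z\cap V)\quad\text{for all bounded open }V.
\end{equation}
In that case $A$ can be taken absolute, and $b(X)\subset b(Z)$. In particular, $b(b(Z))\subset b(Z)$.
\end{corollary}

\begin{proof}
Since $b(Z)\cap V\subset b(Z\cap V)$, the first condition implies \eqref{cmp} with absolute $A$ by Theorem \ref{kellogg}(b). Conversely, \eqref{cmp} gives $\theta_X\le A\theta_Z$ and $\omega_X\le A\omega_Z$. Hence $b(X)\subset b(Z)$, and Theorem \ref{kellogg}(a) applies to $X$.
\end{proof}

\section{\textbf{Multipliers of Cauchy transforms}}

\begin{definition}
For $\nu\in M_0(\C)$ and $\epsilon>0$, let $Z(\nu,\epsilon)$ be the Borel set on which $\CT\nu$ exists and $|\CT\nu|\le\epsilon$. A closed set $X$ is \emph{non-removable for $\nu$} if, for each $\epsilon>0$, $Z(\nu,\epsilon)$ is thick at $\gamma$-a.a. points of $X$.
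\end{definition}

\begin{lemma}\label{main}
If $X$ is non-removable for $\nu$ and $f\in\B(X)$, then
\begin{equation}\label{mainest}
\Big|\int f\,\CT\nu\,\db\psi\,d\area\Big|\le C\|f\|_\infty\int|\psi|\,d|\nu|,\qquad\psi\in C_c^\infty(\C).
\end{equation}
Consequently, $f\CT\nu=\CT(h\nu)$ a.e. for a Borel function $h$ with $|h|\le C\|f\|_\infty$. Moreover, $\CT\nu=0$ a.e. on $X$.
\end{lemma}

\begin{proof}
Assume $\|f\|_\infty\le1$. Fix $D=\D(a,\delta)$ and $\varphi\in C_c^\infty(D)$ with $|\nabla\varphi|\le1/\delta$, so that $|\varphi|\le1$. Put
\[
I(a,\delta)=\int(1+|w-a|/\delta)^{-3}\,d|\nu|(w).
\]

\emph{Step 1.} Let $p$ be the Taylor polynomial of order one at $a$ of $v=\CT(\nu|_{\C\setminus4D})$. The corresponding remainder for the kernel $(w-z)^{-1}$ is $(z-a)^2(w-a)^{-2}(w-z)^{-1}$. So $|v-p|\le CI(a,\delta)/\delta$ on $\partial(2D)$. By Cauchy's formula, $v-p$ agrees on $D$ with the Cauchy transform of a measure on $\partial(2D)$ of norm at most $CI(a,\delta)$. Adding $\nu|_{4D}$ to this measure, we get $\sigma\in M_0(\C)$ with
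\begin{equation}\label{split}
\CT\nu=p+\CT\sigma,\qquad\|\sigma\|\le CI(a,\delta).
\end{equation}
The identity holds at every point of $D$ at which $\CT\nu$ exists.

\emph{Step 2.} We show that
\begin{equation}\label{poly}
\Big|\int fp\,\db\varphi\,d\area\Big|\le C\|\sigma\|.
\end{equation}
By Corollary \ref{compare}, $\gamma(X\cap V)\le C\gamma(Z(\nu,\epsilon)\cap V)$ for all $\epsilon>0$ and all bounded open $V$. If $p$ is a nonzero constant, then $|\CT\sigma|\ge|p|/2$ on $Z(\nu,|p|/2)\cap D$. Theorem \ref{T}(3) gives $|p|\gamma(X\cap D)\le C\|\sigma\|$, and \eqref{poly} follows from \eqref{vit}.

Now let $p(z)=\beta(z-z_0)$ with $\beta\ne0$. For $j\in\mathbb Z$ put
\[
A_j=\{2^{j-1}<|z-z_0|<2^{j+1}\},\qquad A_j^*=\{2^{j-2}<|z-z_0|<2^{j+2}\}.
\]
Take a partition of unity $\psi_j\in C_c^\infty(A_j)$ on $\C\setminus\{z_0\}$ with $|\nabla\psi_j|\le C2^{-j}$. Let $d_j=\min(2^j,\delta)$. The support of $p\varphi\psi_j$ has diameter at most $4d_j$, and $|\nabla(p\varphi\psi_j)|\le C|\beta|2^j/d_j$. This bound stays bounded as $j\to-\infty$, so $\sum_j\db(p\varphi\psi_j)=p\db\varphi$ in $L^1(\area)$. By \eqref{vit},
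\[
\Big|\int fp\,\db\varphi\,d\area\Big|\le C\sum_j|\beta|2^j\gamma(X\cap D\cap A_j).
\]
Since $\gamma(A_j)\le2^{j+1}$, the terms with $|\beta|4^j<32\|\sigma\|$ have sum at most $C\|\sigma\|$. For any other $j$ we have, on $A_j$,
\[
|p|\ge|\beta|2^{j-1},\qquad|\CT(\sigma|_{\C\setminus A_j^*})|\le2^{2-j}\|\sigma\|\le|\beta|2^{j-3}.
\]
By \eqref{split}, $|\CT(\sigma|_{A_j^*})|\ge|\beta|2^{j-2}$ on $Z(\nu,|\beta|2^{j-3})\cap D\cap A_j$. Theorem \ref{T}(3) shows that the $j$th term is at most $C|\sigma|(A_j^*)$. The annuli $A_j^*$ have bounded overlap, so \eqref{poly} holds.

\emph{Step 3.} From \eqref{dbar}, \eqref{split} and \eqref{poly} we get $|\int f\,\CT\nu\,\db\varphi\,d\area|\le CI(a,\delta)$. Let $a_k$ run over the lattice $\delta(\mathbb Z+i\mathbb Z)$, and take a partition of unity $\varphi_k\in C_c^\infty(\D(a_k,\delta))$ with $|\nabla\varphi_k|\le C/\delta$. Applying the estimate to multiples of $\psi\varphi_k$, we bound the left side of \eqref{mainest} by
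\[
C\int\sum_k\frac{|\psi(a_k)|+\delta\|\nabla\psi\|_\infty}{(1+|w-a_k|/\delta)^3}\,d|\nu|(w).
\]
The sum $\sum_k(1+|w-a_k|/\delta)^{-3}$ is at most $C$, and its part with $|w-a_k|>\sqrt\delta$ is $O(\sqrt\delta)$. So the integrand is at most $C|\psi(w)|+o(1)$, uniformly as $\delta\to0$. This proves \eqref{mainest}.

By the Hahn--Banach theorem, \eqref{mainest} gives $\db(f\CT\nu)=-\pi h\nu$ with $|h|\le C$, whence $f\CT\nu=\CT(h\nu)$. Finally, let $u=\chi_X\CT\nu$ and $e_n=\exp(in\operatorname{Re}z)$. Both $\chi_X$ and $e_n\chi_X$ lie in $\B(X)$. Hence $\frac{in}2e_nu=\db(e_nu)-e_n\db u$ is a measure of norm at most $C\|\nu\|$ for every $n$, and $u=0$ a.e.
\end{proof}

For the converse we need a supply of annihilating measures. Let $V$ be bounded and open, and put $\nu=\nu_{V\setminus K}$ and $v=1-\CT\nu$. For $\varphi\in C_c^\infty(V)$ define
\begin{equation}\label{tau}
\tau_\varphi=-\pi^{-1}\db(\varphi v)=-\pi^{-1}v\,\db\varphi\,\area-\varphi\nu.
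\end{equation}
Then $\CT\tau_\varphi=\varphi v$ a.e., and this function vanishes off $K$. So $\tau_\varphi$ belongs to $M_0(K)$ and annihilates $\Rat(K)$.

\begin{lemma}\label{conv}
Let $X$ be closed and $A\ge1$. Suppose that, for each $\tau\in M_0(K)$ annihilating $\Rat(K)$ and each $f\in\B(X)$, there is a Borel function $h$ with $|h|\le A\|f\|_\infty$ and $f\CT\tau=\CT(h\tau)$ a.e. Then $\gamma(X\cap V)\le A\gamma(V\setminus K)$ for every bounded open $V$.
\end{lemma}

\begin{proof}
Let $f$ be admissible for a compact set $E\subset X\cap V$, with $f=0$ on $E$. Take $\varphi\in C_c^\infty(V)$ equal to $1$ near $E$, and let $h$ correspond to $\tau=\tau_\varphi$. Applying $\db$ off $E$ shows that $h\tau=f\tau$ there, so we may assume $h=f$ everywhere off $E$. Since $\CT(h\tau)$ vanishes near $\infty$, we have $\int h\,d\tau=0$. With $\sigma=\pi^{-1}f\db\varphi\,\area$, this says
\[
\sigma(\C)-\int\CT\nu\,d\sigma+\int h\varphi\,d\nu=0.
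\]
Now $\CT\sigma=(1-\varphi)f=(1-\varphi)h$ everywhere. Hence $\sigma(\C)=-f'(\infty)$, and Fubini's theorem gives $\int\CT\nu\,d\sigma=-\int(1-\varphi)h\,d\nu$. Therefore $f'(\infty)=\int h\,d\nu$, and $|f'(\infty)|\le A\|\nu\|\le A\gamma(V\setminus K)$.
\end{proof}

\section{\textbf{Analytic bounded point evaluations and splitting}}

Fix $\mu\in M_0^+(K)$, and put $H=\rt$ and $\Omega=\abpe(H)$. Let $N\subset L^{t'}(\mu)$ be the annihilator of $H$, where $t'$ is the conjugate exponent, and write $u_g=\CT(g\mu)$ for $g\in N$. Fix a dense sequence $\{g_j\}$ in $N$. When $t=1$, density is understood in the norm of $L^1(\mu)$. Every $g\in N$ vanishes on $\Delta_*=\bigcap_j\{g_j=0\}$, so $L^t(\mu|_{\Delta_*})\subset H$. We begin with some standard facts.

\begin{lemma}\label{basic}
(1) $\rho$ is a contractive homomorphism of $\rti$ into $H^\infty(\Omega)$. If $h\in\rti$ and $g\in N$, then $hg\in N$ and $u_{hg}=\rho(h)u_g$ a.e. on $\Omega$.

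(2) There is no disc in $\Omega$ on which all $u_g$ vanish a.e.

(3) If $\chi_\Delta\in H$, then $\chi_\Delta H=R^t(K,\mu|_\Delta)$ and $\abpe(\chi_\Delta H)=\{\lambda\in\Omega:\rho(\chi_\Delta)(\lambda)=1\}$.

(4) If $H=R^t(K',\mu)$ for another compact set $K'$, then $K'$ gives the same $\Omega$ and $\rho$.

(5) If $\mu(\Delta_*)=0$ and all $u_g$ vanish a.e. off a compact set $K'\subset K$, then $\spt\mu\subset K'$ and $H=R^t(K',\mu)$.
\end{lemma}

\begin{proof}
(1) For $r\in\Rat(K)$ and $\lambda\in K$, the quotient $(r-r(\lambda))/(z-\lambda)$ lies in $\Rat(K)$. So $u_{rg}=ru_g$ a.e. Passing to limits, with the help of \eqref{dbar}, gives the assertions about $hg$ and the multiplicativity of $\rho$. Characters of a Banach algebra are contractive.

(2) Choose $\lambda$ in the disc with $\mu(\{\lambda\})=0$, and let $k\in L^{t'}(\mu)$ represent evaluation at $\lambda$. Then $g=(z-\lambda)k\in N$ and $u_g(\lambda)=1$. So $u_g$ does not vanish a.e. on the disc.

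(3) The space $\chi_\Delta H$ is closed, and $\chi_\Delta\Rat(K)$ is dense in it. Where $\rho(\chi_\Delta)=1$ we have $r=\rho(\chi_\Delta r)$, which gives one inclusion. If $\lambda\in\abpe(\chi_\Delta H)$, then $\lambda\in\Omega$ and $|\rho(h)(\lambda)|\le M\|\chi_\Delta h\|_{L^t(\mu)}$ for $h\in H$. Take $h=1-\chi_\Delta$.

(4) Evaluation at $\lambda\in\Omega$ annihilates $(z-\lambda)H$ but not $1$. So $\lambda\in K'$. For $r\in\Rat(K')$ we have $r-r(\lambda)\in(z-\lambda)H$, whence $\rho(r)(\lambda)=r(\lambda)$. The roles of $K$ and $K'$ are symmetric.

(5) Each $g\mu$ is supported in $K'$ and annihilates $\Rat(K')$. Apply the Hahn--Banach theorem.
\end{proof}

The next proof follows \cite{ars} and \cite[Theorem 5.5]{cy}.

\begin{lemma}\label{thick}
If $g\in N$ and $\epsilon>0$, then $Z=Z(g\mu,\epsilon)$ is thick at every point of $(\C\setminus K)\cup\partial_*K\cup(\Int(K)\setminus\Omega)$.
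\end{lemma}

\begin{proof}
The inclusion $\C\setminus K\subset Z$ handles the first two sets. Suppose that $Z$ is thin at $\lambda\in\Int(K)$. Choose $D=\D(\lambda,\delta)$ with $\overline{2D}\subset\Int(K)$ and $\gamma(Z\cap2D)<\epsilon_1\delta$. Each $r\in\Rat(K)$ is a uniform limit of polynomials on $2D$. By Lemma \ref{ARS} and \eqref{dbar}, for $a\in D$,
\[
|r(a)|\le\frac{C}{\epsilon\delta^2}\int_{2D}|ru_g|\,d\area=\frac{C}{\epsilon\delta^2}\int_{2D}|u_{rg}|\,d\area\le\frac{C}{\epsilon\delta}\|g\|_{L^{t'}(\mu)}\|r\|_{L^t(\mu)}.
\]
Thus $\lambda\in\Omega$.
\end{proof}

A \emph{lift} of $f\in L^\infty(\area)$ is a function $\tilde f\in L^\infty(\mu)$, zero on $\Delta_*$, such that
\[
fu_g=\CT(\tilde fg\mu)\quad\text{a.e., for all }g\in N.
\]
A lift is unique by \eqref{dbar}. Since $fu_g=0$ off $K$, we have $\tilde fN\subset N$. In particular $\int\tilde fg\,d\mu=0$ for $g\in N$, so $\tilde f\in\rti$. It also follows that the product of two lifts is the lift of the product. If $f$ is analytic on $\Omega$, then $\rho(\tilde f)=f|_\Omega$ by Lemma \ref{basic}(1) and (2).

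The set $\F$ is defined in \cite[Section 3]{cy} from the sequence $\{g_j\}$ and countably many rotated Lipschitz graphs $\Gamma_n$. We need three facts about it, and only for the assertions that mention $\F$.

(F1) \cite[Theorem 2.11]{cy} For $\nu\in M_0(\C)$, at $\mathcal H^1$-a.e. point of $\Gamma_n$ the function $u=\CT\nu$ has approximate limits $u^+$ and $u^-$ from the two sides. The jump $u^+-u^-$ is the Radon--Nikodym derivative of $\nu$ with respect to $\mathcal H^1|_{\Gamma_n}$, times a nonzero factor independent of $\nu$. (The limits in \cite{cy} are in capacitary density, and hence in area density.)

(F2) \cite[Section 3]{cy} At $\gamma$-a.a. points $x\notin\F$, one of the following holds:

\quad($\alpha$) for some $j$, $\nu=g_j\mu$ satisfies $|\nu|(\D(x,\delta))=o(\delta)$ and $\CT\nu(x)\ne0$;

\quad($\beta$) for some $n,j,k$, we have $x\in\Gamma_n$, $u_{g_j}^+(x)\ne0$ and $u_{g_k}^-(x)\neq0$.

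(F3) \cite[Theorem 3.7]{cy} For $\gamma$-a.a. $x\in\F$, every set $Z=Z(g_j\mu,\epsilon)$ satisfies $\limsup_{\delta\to0}\theta_Z(x,\delta)>0$.

\begin{proposition}\label{equiv}
For a closed set $X$ the following are equivalent.

(a) $X$ is non-removable for $g\mu$ for every $g\in N$.

(b) There is $A$ such that each $f\in\B(X)$ has a lift with $\|\tilde f\|_\infty\le A\|f\|_\infty$.

(c) $X\subset\F$, $\gamma$-a.a.
\end{proposition}

When these hold we call $X$ \emph{non-removable for $H$}.

\begin{proof}
(a)$\Rightarrow$(b). We use (a) only for the functions $g_j$. Let $f\in\B(X)$ with $\|f\|_\infty\le1$. Then \eqref{mainest} holds for $\nu=g_j\mu$, and by density for all $\nu=g\mu$ with $g\in N$. So there is a unique $Tg\in L^{t'}(\mu)$ with $fu_g=\CT((Tg)\mu)$ a.e., and $|Tg|\le C|g|$. The map $T$ is linear. Outside one $\mu$-null set we therefore have $|Tg-qTg_j|\le C|g-qg_j|$ for all $q\in\mathbb Q+i\mathbb Q$, and hence for all $q\in\C$. Thus $Tg=(Tg_j/g_j)g$ where $g_j\ne0$. The function equal to $Tg_j/g_j$ on each set $\{g_j\ne0\}$ and to $0$ on $\Delta_*$ is the required lift.

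(b)$\Rightarrow$(c). We show that both alternatives in (F2) fail $\gamma$-a.a. on $X$.

Suppose that ($\alpha$) holds at $x\in X$ for $\nu=g_j\mu$. Put $u=\CT\nu$, $D=\D(x,\delta)$ and $v=\CT(\nu|_{\C\setminus\overline{4D}})$. On $2D$,
\[
|v-\CT_{4\delta}\nu(x)|\le C\delta\int_{|w-x|>4\delta}\frac{d|\nu|(w)}{|w-x|^2}=o(1).
\]
So $|v|\ge|u(x)|/2$ on $2D$ for small $\delta$. Let $f$ be admissible for a compact subset of $X\cap D$, and let $\varphi\in C_c^\infty(2D)$ equal $1$ on $D$, with $|\nabla\varphi|\le2/\delta$. Testing $\db(fu)=-\pi\tilde f\nu$ against $\varphi/v$ gives
\[
-\pi f'(\infty)+\int f\,\CT(\nu|_{\overline{4D}})\frac{\db\varphi}{v}\,d\area=\pi\int\frac{\varphi\tilde f}{v}\,d\nu.
\]
By \eqref{dbar}, there is an integer $n$, depending on $x$, such that
\begin{equation}\label{loc}
\gamma(X\cap\D(x,\delta))\le n|\nu|(\overline{\D(x,4\delta)})\quad\text{for }\delta<1/n.
\end{equation}
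Let $X_n$ be the Borel set of $x\in X$ that satisfy \eqref{loc} and $|\nu|(\D(x,\delta))=o(\delta)$. Let $Y\subset X_n$ be compact, and put $\sigma=|\nu|\big|_Y$, which has no atoms. Cover a compact set $Y'\subset Y$ by discs of radius $\delta$ centered on a maximal $\delta$-separated subset of $Y'$. Using \eqref{loc} and semiadditivity, and letting $\delta\to0$, we get $\gamma(Y')\le Cn\sigma(Y')$. Consequently $\delta\theta_Y(x,\delta)\le Cn\sigma(\D(x,\delta))$ and $\delta^2\theta_Y\omega_Y\le Cn^2A_\sigma$. By Lemma \ref{curv} and Theorem \ref{T}(4), $Y$ is thin at $\gamma$-a.a. of its points. Theorem \ref{kellogg}(a) gives $\gamma(Y)=0$. So $\gamma(X_n)=0$ for all $n$.

Next suppose that ($\beta$) holds, with fixed $n,j,k$, on a compact set $Y\subset X\cap\Gamma_n$ of positive capacity. Take a nonzero $\eta\in M_0^+(Y)$ such that $f=\CT\eta$ is bounded. Then $\eta$ has linear growth, so $\eta\ll\mathcal H^1|_Y$, and $f^+\ne f^-$ $\eta$-a.e. For $u=u_g$, apply (F1) to $g\mu$, $\tilde fg\mu$ and $\tilde f^2g\mu$. We obtain, $\eta$-a.e.,
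\[
(f^+)^lu^+-(f^-)^lu^-=\tilde f^{\,l}(u^+-u^-),\qquad l=1,2.
\]
For $l=1$ this says that $(f^+-\tilde f)u^+$ and $(f^--\tilde f)u^-$ have a common value $q$. For $l=2$ it then says $(f^+-f^-)q=0$, so $q=0$. Taking $g=g_j$ and $g=g_k$ yields $f^+=\tilde f=f^-$, a contradiction.

(c)$\Rightarrow$(a). By (F3), $X$ is non-removable for each $g_j\mu$, so (b) holds. Given $g\in N$, adjoin $g$ to the sequence $\{g_j\}$. Then (c) holds for the new sequence by the preceding implication, and (F3) applies to $g$.
\end{proof}

The argument in the next lemma is that of Curtis's peak point criterion; see \cite[Chapter VIII]{gamelin}.

\begin{lemma}\label{curtis}
Suppose that $\chi_\Delta\in H$, $\chi_\Delta H=R^t(\overline U,\mu|_\Delta)$, $U=\abpe(\chi_\Delta H)$, and \eqref{iso} holds. If $g\in\chi_\Delta N$ and $f\in L^\infty(\area)$ is analytic on $U$, then $fu_g=u_{hg}$ a.e., where $h\in\chi_\Delta H$ is the preimage of $f|_U$ under \eqref{iso}.
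\end{lemma}

\begin{proof}
The identity holds on $U$ by Lemma \ref{basic}(1). Since $hg\in\chi_\Delta N$, it suffices to show that $u_g=0$ a.e. off $U$ for all $g\in\chi_\Delta N$. Almost every $y\notin U$ is a point of area density of $\C\setminus U$ at which $g/(z-y)\in L^1(\mu)$. For such $y$ and small $\delta$ there is $f_\delta$, analytic off a compact subset of $\D(y,\delta)\setminus U$, with $f_\delta(\infty)=0$, $f_\delta'(\infty)=1$ and $|f_\delta|\le C/\delta$. The functions $(z-y)f_\delta$ are uniformly bounded by the maximum principle. They tend to $1$ on $U$ as $\delta\to0$, by Schwarz's lemma. Let $h_\delta$ be the preimage of $f_\delta|_U$. By \eqref{iso}, $(z-y)h_\delta\to\chi_\Delta$ weak-star. Hence $u_g(y)=\lim\int h_\delta g\,d\mu=0$.
\end{proof}

\begin{theorem}\label{splitthm}
A component $U$ of $\Omega$ splits off if and only if $\partial U$ is non-removable for $H$.
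\end{theorem}

\begin{proof}
Let $\partial U$ be non-removable. Extend the functions in $H^\infty(U)$ by zero. They then lie in $\B(\partial U)$ and are analytic on $\Omega$. The lift of $\chi_U$ is an idempotent $\chi_\Delta$ with $\Delta\cap\Delta_*=\emptyset$ and $\rho(\chi_\Delta)=\chi_U$. The annihilator of $\chi_\Delta H$ in $L^{t'}(\mu|_\Delta)$ is $\chi_\Delta N$, and $u_{\chi_\Delta g}=\chi_Uu_g$. By Lemma \ref{basic}(3)--(5) we may take $\Delta\subset\overline U$, and $\chi_\Delta H=R^t(\overline U,\mu|_\Delta)$ has $U$ as its set of analytic bounded point evaluations.

For $f\in H^\infty(U)$ we have $\tilde f=\chi_\Delta\tilde f$ and $\rho(\tilde f)=f$. So the map in \eqref{iso} is onto. If $h\in\chi_\Delta H$ is bounded, then $u_{hg}=\chi_Uu_{hg}=\chi_U\rho(h)u_g$ for $g\in N$. Thus $h$ is the lift of $\chi_U\rho(h)$, and $\|h\|_\infty\le A\sup_U|\rho(h)|$. Applying this to the powers of $h$ shows that $\rho$ is isometric. It is weak-star sequentially continuous, since evaluations are given by functions in $L^1(\mu)$. By the Krein--Smulian theorem it is a weak-star homeomorphism.

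Conversely, suppose that $U$ splits off, and let $f\in\B(\partial U)$. Lemma \ref{curtis} provides a lift of $f$ for the space $\chi_\Delta H$. For $g\in(1-\chi_\Delta)N$ we have $u_g=0$ on $U$, by Lemma \ref{basic}(1) and (3). The set $U$ is open and connected, so it contains an arc of diameter at least $\delta/2$ in each small disc $\D(x,\delta)$ with $x\in\partial U$. Hence $U$ is thick at every point of $\partial U$, and $\partial U$ is non-removable for $(1-\chi_\Delta)H$. So $f$ has a lift for that space too. The sum of the two lifts verifies Proposition \ref{equiv}(b) for $H$.
\end{proof}

\section{\textbf{Proof of Theorems A, B and C}}

\begin{proof}[Proof of Theorem A]
(1) We have $\partial U\setminus\partial K\subset\Int(K)\setminus\Omega$. By Lemma \ref{thick}, $\partial U$ is non-removable for $H$ exactly when $\partial U\cap\partial K$ is. Apply Theorem \ref{splitthm} and Proposition \ref{equiv}.

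(2) By the inner regularity of $\gamma$ we may assume that $X$ is compact. Sufficiency follows from Lemma \ref{thick} and Proposition \ref{equiv}. For necessity, let $\tau\in M_0(K)$ annihilate $\Rat(K)$. Taking $\mu=|\tau|$ shows that $X$ is non-removable for $\tau$. Lemmas \ref{main} and \ref{conv} and Corollary \ref{compare} now give $\gamma(X\setminus\partial_*K)=0$.

(3) A component $U$ of $\Omega$ lies in a component $O$ of $\Int(K)$, and $\partial U\cap\partial K\subset\partial O$. So (1) and (2) give sufficiency. Conversely, given $O$ and an annihilating measure $\tau$, take $\mu=|\tau|+\area|_O$. By the mean value property, $O$ is a component of $\Omega$. It splits off, so $\partial O$ is non-removable for $\tau$. We conclude as in (2).
\end{proof}

\begin{proof}[Proof of Theorem B]
(ii)$\Rightarrow$(i). By Lemma \ref{thick}, every closed set disjoint from $\Omega$ is non-removable for $H$. So each component $U_i$ of $\Omega$ splits off, with a set $\Delta_i$. For $i\ne j$, the function $\rho(\chi_{\Delta_i}\chi_{\Delta_j})$ vanishes, so $\mu(\Delta_i\cap\Delta_j)=0$ by \eqref{iso}. Let $\Delta_0$ be the rest of $\spt\mu$. Then $\chi_{\Delta_0}\in H$ and $\rho(\chi_{\Delta_0})=0$, so $\chi_{\Delta_0}H$ has no analytic bounded point evaluations. Lemma \ref{thick}, applied to $\mu|_{\Delta_0}$, shows that $\C$ is non-removable for this space. By the last assertion of Lemma \ref{main} its annihilator is zero. Thus $\chi_{\Delta_0}H=L^t(\mu|_{\Delta_0})$.

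(i)$\Rightarrow$(iii). Let $\tau\in M_0(K)$ annihilate $\Rat(K)$, write $\tau=g\mu$ with $\mu=|\tau|$, and take a complete decomposition of $\rt$. Then $g=\sum_{i\ge1}\chi_{\Delta_i}g$, and $U_i\subset\Int(K)$ by Lemma \ref{basic}. Let $X=\C\setminus\Int(K)$ and $f\in\B(X)$. Apply Lemma \ref{curtis} to each $\chi_{\Delta_i}g$ and add. We get $f\CT\tau=\CT(h\tau)$ a.e., with $|h|\le\|f\|_\infty$. Lemma \ref{conv} with $A=1$ gives (iii).

(iii)$\Rightarrow$(ii). Apply Corollary \ref{compare} to $X=\partial K$ and $Z=\C\setminus K$.
\end{proof}

For Theorem C we use Vitushkin's theorem \cite[VIII.5.1]{gamelin}: $R(X)=C(X)$ if and only if $\limsup_{\delta\to0}\gamma(\D(x,\delta)\setminus X)/\delta>0$ for every $x\in X$.

\begin{proof}[Proof of Theorem C (sufficiency)]
(1) Assume $R(\partial K)=C(\partial K)$. Let $V=\C\setminus\overline\Omega$ and $Z=Z(g\mu,\epsilon)$, where $g\in N$. By Lemma \ref{thick}, $V\setminus\partial K\subset b(Z)$. Vitushkin's theorem and Corollary \ref{compare} give $V\subset b(b(Z))\subset b(Z)$. So compact subsets of $V$ are non-removable, and Lemma \ref{main} yields
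\begin{equation}\label{off}
u_g=0\quad\text{off }\overline\Omega,\qquad g\in N.
\end{equation}
In particular, $\Omega=\emptyset$ implies $H=L^t(\mu)$.

(2) Assume \eqref{cont}. Applying it to segments gives $\gamma(\D(\lambda,\delta)\setminus\partial K)\ge c\delta/8$. So $R(\partial K)=C(\partial K)$, and (1) and \eqref{off} are available for all measures on $K$. Together with Lemma \ref{basic}(3), part (1) gives:
\begin{equation}\label{idem}
\text{if $e\in H$ is idempotent, $e=0$ on $\Delta_*$, and $\rho(e)=0$, then $e=0$.}
\end{equation}

Every nondegenerate continuum $X$ disjoint from $\Omega$ is non-removable for $H$. Indeed, with $Z$ as above, $b(Z)$ contains $X\setminus\partial K$ and $\C\setminus K$. For $x\in X$ and small $\delta$, apply \eqref{cont} to a subcontinuum through $x$ of diameter between $\delta$ and $2\delta$. This gives $\gamma(b(Z)\cap\D(x,8\delta))\ge c\delta/2$, so $x\in b(b(Z))\subset b(Z)$.

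Let $U_i$ be the components of $\Omega$. For $j\ne i$ let $W_{ij}$ be the component of $\C\setminus\overline{U_i}$ containing $U_j$. Since $\overline{U_i}$ is a continuum, $\partial W_{ij}$ is a nondegenerate continuum. It lies in $\partial U_i$, so it misses $\Omega$. Therefore $\chi_{W_{ij}}$ has an idempotent lift $e_{ij}$, and
\[
e_i=(1-\chi_{\Delta_*})\prod_{j\ne i}(1-e_{ij})
\]
is an idempotent in $H$. As $1-\chi_{\Delta_*}$ is the lift of $1$, we have $\rho(e_i)=\chi_{U_i}$. By \eqref{idem}, $e_ie_j=0$ for $i\neq j$, and $\sum_ie_i=1-\chi_{\Delta_*}$. If $e\in e_iH$ is idempotent, then $\rho(e)$ is $0$ or $\chi_{U_i}$, so $e=0$ or $e=e_i$ by \eqref{idem}. Thus $e_iH$ is irreducible, and $\abpe(e_iH)=U_i$. Finally, \eqref{off} and Lemma \ref{basic}(5), applied to $e_i\mu$, show that $e_i\mu$ is supported in $\overline{U_i}$ and $e_iH=R^t(\overline{U_i},e_i\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem C (necessity)]
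Both parts use one construction. Let $P=(0,1)\times(-2,2)$. Suppose that $W$ is a bounded open set, the closure of each component of $W$ meets $\partial K$, and
\[
\gamma(W)+\gamma(P\setminus K)\le C\epsilon.
\]
For each component choose an open disc centered at a point of $\partial K$ in its closure, with the sum of the radii less than $\epsilon$. Let $W'$ be the union of $W$ and these discs, and put $K'=(K\cap\overline P)\setminus W'$. Every component of $\C\setminus K'$ meets $\C\setminus K$. By Runge's theorem, $R^t(K,\mu)=R^t(K',\mu)$ for $\mu\in M_0^+(K')$.

Let $\nu=\nu_{P\setminus K'}$ and $v=1-\CT\nu$. By semiadditivity, $\|\nu\|\le C\epsilon$. The measure
\[
\mu=(|v|\area+|\nu|)|_P
\]
is supported in $K'$, so Lemma \ref{basic}(4) gives
\begin{equation}\label{where}
\abpe(\rt)\subset\Int(K')\subset(P\cap\Int(K))\setminus W.
\end{equation}
For $\varphi\in C_c^\infty(P)$, the measure $\tau_\varphi$ in \eqref{tau} annihilates $\Rat(K')$ and has a bounded density with respect to $\mu$. So it annihilates $\rt$. We may change variables by maps $z\mapsto az+b$ before applying this construction.

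(1) Suppose $R(\partial K)\ne C(\partial K)$, and let $\epsilon$ be small. By Vitushkin's theorem we may assume $\gamma(P\setminus\partial K)<\epsilon$. Then $P$ meets $\partial K$, and since $P$ is connected we can take $W=P\setminus\partial K$. By \eqref{where}, there are no analytic bounded point evaluations. But $\int_P|1-v|\,d\area\le C\epsilon$, so some $\tau_\varphi$ is nonzero and $\rt\ne L^t(\mu)$.

(2) Suppose that Thomson decompositions always exist but \eqref{cont} fails for every $c$. Given a small $\epsilon$, take $\Gamma$ and $\lambda$ violating \eqref{cont} with $c=\epsilon$. We may assume that $d=1$ and $0,1\in\Gamma$. Then $\Gamma\subset[0,1]\times[-1,1]$ and $P\subset\D(\lambda,4)$. Since $\Gamma$ joins the vertical sides of $P$, no component of $P\setminus\Gamma$ meets both
\[
P_+=(0,1)\times(1,2)\quad\text{and}\quad P_-=(0,1)\times(-2,-1).
\]
Put $Y=\Gamma\setminus\partial K$. As $\gamma(Y)<\epsilon<\frac14$, the continuum $\Gamma$ meets $\partial K$. For $x\in Y$ and small $\delta$, the set $Y\cap\D(x,\delta)$ contains a continuum of diameter at least $\delta/2$. So $Y\subset Y^\sharp$. Let $W$ be the union of the components of $Y^\sharp$ that meet $Y$. By Lemma \ref{max}, $\gamma(W)\le C\epsilon$. If the closure of such a component $W_0$ missed $\partial K$, then $\Gamma\cap W_0$ would be a nonempty proper subset of $\Gamma$ that is open and closed, which is impossible. So the construction applies to $W$.

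Take a Thomson decomposition for the resulting $\mu$. By \eqref{where}, each $U_i$ lies in $P\setminus\Gamma$. Let $h$ be the characteristic function of the union of $P_+$ and those $\Delta_i$, $i\ge1$, for which $U_i$ meets $P_+$. Since $\Delta_i\subset\overline{U_i}$, these $\Delta_i$ miss $P_-$, and the other $\Delta_i$ with $i\ge1$ miss $P_+$. Hence $h\in\rt$, $h=1$ on $P_+$, and $h=0$ on $P_-$.

The relations $\int h\,d\tau_\varphi=0$ say that $\db(hv)=\pi h\nu$ in $P$. So $\Phi_\epsilon=hv+\CT(h\nu)$ agrees a.e. with an analytic function on $P$, and by \eqref{dbar},
\[
\int_P|\Phi_\epsilon-h|\,d\area\le C\|\nu\|\le C\epsilon.
\]
These functions form a normal family. Letting $\epsilon\to0$ along a sequence, we obtain an analytic function on $P$ equal to $1$ on $P_+$ and to $0$ on $P_-$. This is a contradiction.
\end{proof}

\section{\textbf{Examples}}

Put $\ell_n=4^{-n}(n+3)/3$, so that $\ell_{n+1}/\ell_n$ decreases from $\frac13$ toward $\frac14$. Let $E_0=[0,1]^2$. Obtain $E_{n+1}$ by keeping the four corner squares of side $\ell_{n+1}$ in each square of $E_n$, and let $E=\bigcap_nE_n$. Mateu, Tolsa and Verdera \cite{mtv} proved that, for a construction with decreasing ratios in $[\frac14,\frac13]$, $\gamma(E_k)$ is comparable to $(\sum_{j=1}^k(4^j\ell_j)^{-2})^{-1/2}$. Hence $\gamma(E)>0$. By scaling, for each square $Q$ of $E_n$,
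\begin{equation}\label{mtv}
\gamma(E_{n+k}\cap Q)\le C\ell_nk^{-1/2},\qquad1\le k\le n.
\end{equation}

Given $0<a_n\le\frac1{10}$, form $K$ from $\overline{\D(0,3)}$ by removing, for each $n\ge0$ and each square of $E_n$, the concentric open disc of radius $a_n\ell_n$. Such a \emph{hole of generation $n$} is at distance at least $\ell_n/8$ from $E_{n+1}$, and distinct squares of $E_n$ are at least $\ell_n$ apart. The boundary of $K$ consists of $E$ and countably many circles. The circles lie in $\partial_1K$.

\begin{example}
\emph{If $a_n=\frac1{10}(n+1)^{-1/2}$, then $\partial_*K=\partial K$ but $\partial K\setminus\partial_1K=E$.}

Put $Z=\C\setminus K$. Let $x\in E$, and let $Q$ be the square of $E_n$ containing $x$. For $\ell_{n+1}/3\le\delta\le\ell_n/3$, the set $Z\cap\D(x,\delta)$ is covered by $E_{n+k}\cap Q$ and the holes in $Q$ of generations $n,\dots,n+k-1$. By \eqref{mtv}, $\theta_Z(x,\delta)\le C(k^{-1/2}+4^ka_n)$. Letting $n\to\infty$ and then $k\to\infty$ shows that $x\notin\partial_1K$.

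On the other hand, for any line $L$ through $x$, one of the four holes of generation $n+1$ in $Q$ has its center at distance at least $\ell_n/3$ from $L$. On that hole $s_L>\frac15$. So $\theta_Z\ge\omega_Z\ge a_{n+1}/400$ for $2\ell_n\le\delta\le4\ell_n$. Since $\sum a_n^2=\infty$, the integral in \eqref{wiener} diverges.
\end{example}

\begin{example}
\emph{If $a_n=\frac1{10}4^{-n}$, then \eqref{cont} holds but $\gamma(\partial K\setminus\partial_*K)>0$.}

Let $V_n$ be $\D(0,2)$ minus the closed holes of generation at most $n$. The radii of all the holes have a finite sum, so $\gamma(V_n\setminus K)\to0$. Since $E\subset V_n\setminus\Int(K)$, condition (iii) of Theorem B fails.

Let $\Gamma$ be a continuum of diameter $d$, and $\lambda\in\Gamma$. We claim that $\Gamma$ contains a continuum $\Gamma'$, disjoint from $E$, of diameter at least $d/100$. We may assume that there is $x\in\Gamma\cap E$, and it suffices to find $y\in\Gamma$ with $\dist(y,E)\ge d/64$. If $d\ge8$, take $y$ with $|y-x|\ge d/2$. Otherwise let $n$ be least with $8\ell_n\le d$, and take $y$ at distance $\ell_n/2$ from the square of $E_n$ containing $x$. This proves the claim. Now $\Gamma'\cap\partial K\subset\partial_1K$, so Corollary \ref{compare} gives $\gamma(\Gamma'\cap\partial K)\le C\gamma(\D(\lambda,4d)\setminus K)$. Since $\gamma(\Gamma')\ge d/400$, semiadditivity gives \eqref{cont}.
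\end{example}

The last example is a string of beads, a type of set studied in \cite{cy22}. It shows also that $\omega_Z$ cannot be replaced by $\theta_Z$ in \eqref{wiener}.

\begin{example}
\emph{There is $K$ for which \eqref{cont} fails, although $R(\partial K)=C(\partial K)$ and $\int_0^1\theta_{\C\setminus K}(x,\delta)^2\,d\delta/\delta=\infty$ for every $x\in\partial K$.}

Let $p_k=2^{-4^k}$ and
\[
S=\{x\in[-\tfrac12,\tfrac12]:\ \dist(x,p_k\mathbb Z)\ge2^{-k-2}p_k\text{ for all }k\ge1\}.
\]
This is a nowhere dense compact subset of $(-\frac12,\frac12)$ of length at least $\frac12$. Form $K$ from $\overline{\D(0,1)}$ by removing the open discs whose diameters are the components of $(-\frac12,\frac12)\setminus S$. Then $\partial K$ consists of $S$ and countably many circles. It has zero area, so $R(\partial K)=C(\partial K)$ by the Hartogs--Rosenthal theorem.

The capacity of a subset of $\mathbb R$ is at least a quarter of its length \cite[Chapter 1]{Tol14}. So for $x\in S$ and large $k$ we have $\theta_{\C\setminus K}(x,\delta)\ge2^{-k-3}$ when $p_k\le\delta\le p_{k-1}$. Since $\log(p_{k-1}/p_k)=3\cdot4^{k-1}\log2$, the integral diverges at $x$. It clearly diverges on the circles.

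Let $x$ be a point of linear density of $S$. The removed discs that meet $\D(x,4d)$ have total diameter $o(d)$ as $d\to0$, so $\gamma(\D(x,4d)\setminus K)=o(d)$. For $\Gamma=[x,x+d]$ we have $\Gamma\setminus\partial K\subset\D(x,4d)\setminus K$. Thus \eqref{cont} fails.
\end{example}

\end{document}
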